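\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\title[THE ORDER OF $L_p$-DISCREPANCIES]{THE ORDER OF $L_p$-DISCREPANCIES OF POINT DISTRIBUTIONS IN COMPACT RIEMANNIAN MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\def\dd{\,\mathrm{d}}
\def\Ee{\mathbb{E}}
\def\Rr{\mathbb{R}}
\def\Zz{\mathbb{Z}}
\def\DDD{\mathcal{D}}
\def\EEE{\mathcal{E}}
\def\III{\mathcal{I}}
\def\KKK{\mathcal{K}}
\def\LLL{\mathcal{L}}
\def\MMM{\mathcal{M}}
\def\PPP{\mathcal{P}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{abstract}
Skriganov proved that, for $0<p<\infty$, every compact $d$-dimensional Riemannian manifold contains $N$ points whose $L_p$-discrepancy with respect to geodesic balls is $O(N^{\frac12-\frac1{2d}})$. We show that, for every such manifold with $d\ge2$, this order is sharp if and only if $p\ge2$. For $p<2$ a construction of Besicovitch type lowers it by a power of $\log N$. This is new even for spherical caps and for discs in the torus. Local smoothing estimates for the wave equation limit the possible gain.
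\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $\MMM$ be a compact connected space with a metric $\theta$ of diameter $1$ and a Borel probability measure $\mu$. Except in Proposition~\ref{prop1.1}, our results concern smooth Riemannian manifolds without boundary, with the normalized geodesic distance and volume. The injectivity radius is denoted by $r_\MMM$.

Put $\III=[0,1]$ and $B(y,r)=\{x:\theta(x,y)<r\}$. An $N$-point subset $\DDD_N\subset\MMM$ has the \textit{local discrepancy}
\[
L(y,r)=\#(B(y,r)\cap\DDD_N)-N\mu(B(y,r)).
\]
Given a probability measure $\xi$ on $\III$, its \textit{$L_p$-discrepancies} are
\[
\LLL_p[\xi,\DDD_N]=\Big(\iint_{\MMM\times\III}|L(y,r)|^p\dd\mu(y)\dd\xi(r)\Big)^{1/p},
\qquad
\LLL_\infty[\DDD_N]=\sup_{y,r}|L(y,r)|.
\]
Their infima over all $N$-point subsets are denoted by $\lambda_p[\MMM,\xi,N]$ and $\lambda_\infty[\MMM,N]$.

We call $\xi$ \textit{admissible} if it has a bounded density which is bounded away from zero on some subinterval of $(0,r_\MMM)$. Examples are the Lebesgue measure and the measure $\frac\pi2\sin(\pi r)\dd r$, which gives the usual spherical cap discrepancy on $S^d$. Constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $\MMM$, $\xi$ and fixed exponents, but not on $N$ or $\DDD_N$.

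For spherical caps, the theorems of Alexander \cite{Al1} and Stolarsky \cite{St} (upper bound) and of Beck \cite{Be} (lower bound) give
\begin{equation}\label{eq1.1}
\lambda_2[S^d,\xi,N]\asymp N^{\frac12-\frac1{2d}}.
\end{equation}
The same order is known for the flat torus, see \cite{BC,Mo}, and for the two-point homogeneous spaces \cite{Sk2}. The proofs of these lower bounds depend on the symmetries of the space.

Upper bounds are available in much greater generality. Following the work of Brandolini, Chen, Colzani, Gigante and Travaglini \cite{BCCGT}, Skriganov \cite{Sk3} considered spaces in which, uniformly in $y$, the volume $\mu(B(y,r))$ is comparable to $r^d$ (\textit{Condition~A}) and is Lipschitz in $r$ (\textit{Condition~B}). All compact Riemannian manifolds are of this kind. He proved that for such spaces
\begin{align}
\lambda_p[\MMM,\xi,N]&\lesssim N^{\frac12-\frac1{2d}},\qquad 0<p<\infty,\label{eq1.2}\\
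\lambda_\infty[\MMM,N]&\lesssim N^{\frac12-\frac1{2d}}(\log N)^{1/2}.\label{eq1.3}
\end{align}

For which manifolds, and for which $p$, does \eqref{eq1.2} give the true order? We know of no earlier answer for a general manifold, and of none for $p<2$ even on $S^2$.

Other families of sets suggest opposite answers for $p<2$. For anchored rectangles in the square, the optimal $L_p$-discrepancy has the same order for all $0<p<\infty$, by results of Hal\'asz \cite{Ha} and Hinrichs \cite{Hi}. For half-planes, Beck and Chen \cite{BC2} showed that the $L_1$-discrepancy can be far smaller than the $L_2$-discrepancy. Their example is a lattice, whose discrepancy is large only for a few special directions. This mechanism seems to be unavailable for balls, because a sphere has normals in every direction. Our main result is that the discrepancy can nevertheless be concentrated on a small set of balls.

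\begin{theorem}\label{thm1.1}
Let $\MMM$ be a compact Riemannian manifold of dimension $d\ge2$, let $\xi$ have a bounded density, and put $\alpha=1/(15d^4)$. For every $N\ge2$ there is an $N$-point subset $\DDD_N\subset\MMM$ such that, simultaneously for all $1\le p\le2$,
\begin{equation}\label{eq1.4}
\LLL_p[\xi,\DDD_N]\lesssim N^{\frac12-\frac1{2d}}(\log N)^{-\alpha(\frac1p-\frac12)}.
\end{equation}
\end{theorem}

As in \cite{BCCGT,Sk3}, we put one random point in each part of an equal measure partition. However, the points are strongly dependent within small blocks, so that a block contributes little to $L(y,r)$ unless the sphere crosses it in one of a few resonant directions. These directions are then varied from block to block in such a way that most spheres are resonant nowhere. For this we use a finite version of the universal function of Sawyer \cite{Sa}, see also Wisewell \cite{Wi}. The idea of concentrating waves on a Besicovitch set goes back to Fefferman \cite{Fe}. The value of $\alpha$ has not been optimized.

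At $p=2$ nothing can be gained, whatever the geometry.

\begin{theorem}\label{thm1.2}
Let $\MMM$ be a compact Riemannian manifold of dimension $d\ge2$ and let $\xi$ be admissible. Then
\begin{equation}\label{eq1.5}
\lambda_2[\MMM,\xi,N]\gtrsim N^{\frac12-\frac1{2d}}.
\end{equation}
\end{theorem}

Together, the two theorems answer the question completely.

\begin{corollary}\label{cor1.1}
Under the assumptions of Theorem~\ref{thm1.2},
\[
\lambda_p[\MMM,\xi,N]\asymp N^{\frac12-\frac1{2d}}\quad(2\le p<\infty),
\qquad
\lambda_p[\MMM,\xi,N]=o\big(N^{\frac12-\frac1{2d}}\big)\quad(0<p<2).
\]
\end{corollary}

\begin{proof}
Since $\LLL_p$ is non-decreasing in $p$, the first relation follows from \eqref{eq1.2} and \eqref{eq1.5}, and the second from \eqref{eq1.4}.
\end{proof}

The proof of Theorem~\ref{thm1.2} also converts local smoothing estimates for the wave equation into lower bounds for $p<2$.

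\begin{theorem}\label{thm1.3}
Let the assumptions of Theorem~\ref{thm1.2} hold and let $N\ge2$.

\textup{(i)} If $d=2$ and $p\ge4/3$, then $\lambda_p[\MMM,\xi,N]\gtrsim N^{\frac14-\varepsilon}$ for every $\varepsilon>0$.

\textup{(ii)} If $\MMM$ has constant curvature and $\frac{2d}{d+1}\le p\le2$, then
\begin{equation}\label{eq1.6}
\lambda_p[\MMM,\xi,N]\gtrsim N^{\frac12-\frac1{2d}}(\log N)^{-2(d-1)(\frac1p-\frac12)}.
\end{equation}
\end{theorem}

Part (i) uses the theorem of Gao, Liu, Miao and Xi \cite{GLMX}, which extends that of Guth, Wang and Zhang \cite{GWZ}. Part (ii) rests on an estimate from the recent preprint \cite{OA}, stated in Lemma~\ref{lem5.4}. None of our other theorems depends on that preprint.

By \eqref{eq1.4} and \eqref{eq1.6}, on spheres and flat tori the gain over \eqref{eq1.2} lies between two powers of $\log N$ when $\frac{2d}{d+1}\le p<2$. For subsets with $\LLL_2\lesssim N^{\frac12-\frac1{2d}}$, such as those in Theorem~\ref{thm1.1}, H\"older's inequality extends the lower bounds of Theorem~\ref{thm1.3} to all $p>0$. We do not know whether this holds for arbitrary subsets.

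It is an old open problem whether the logarithm in \eqref{eq1.3} is needed on the sphere, see \cite{BEGLM}, and we do not solve it. We do show that \eqref{eq1.3} is best possible in the class of spaces for which it was proved.

\begin{proposition}\label{prop1.1}
For each integer $d\ge2$ there is a space $\MMM$, bi-Lipschitz equivalent to the cube $[0,1]^d$ and satisfying Conditions A and B, such that
$\lambda_\infty[\MMM,N]\asymp N^{\frac12-\frac1{2d}}(\log N)^{1/2}$ for all large $N$.
\end{proposition}

Section~\ref{sec2} treats a single block, and Section~\ref{sec3} constructs the small set of exceptional balls. They are combined in Section~\ref{sec4} to prove Theorem~\ref{thm1.1}. Section~\ref{sec5} contains the proofs of Theorems~\ref{thm1.2} and~\ref{thm1.3}. The example of Proposition~\ref{prop1.1} is given in the Appendix.

\section{Random point distributions in a cube}\label{sec2}

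For a signed measure $\sigma$ of total mass zero and a bounded real function $f$, put
\begin{equation}\label{eq2.1}
W(\sigma,f)=\int_\Rr\sigma(\{f<r\})^2\dd r=-\frac12\iint|f(x)-f(x')|\dd\sigma(x)\dd\sigma(x').
\end{equation}
The second equality is familiar from \cite{St,Al2}. It follows by expanding the square in $|a-b|=\int(\mathbf 1_{a<r}-\mathbf 1_{b<r})^2\dd r$. If $\|\sigma\|$ is the total variation, then for constants $c$ and $h>0$,
\begin{equation}\label{eq2.2}
W(\sigma,c+hf)=hW(\sigma,f),\qquad |W(\sigma,f)-W(\sigma,g)|\le\|\sigma\|^2\sup|f-g|.
\end{equation}
Suppose that $x_j$ are pairwise independent random points, with laws $\pi_j$ carried by sets $\PPP_j$. Then their variances add. The variance of $\mathbf 1_{f(x_j)<r}$ is at most $1$, and it vanishes unless $r$ lies between the bounds of $f$ on $\PPP_j$. Hence
\begin{equation}\label{eq2.3}
\Ee\,W\Big(\sum_j(\delta_{x_j}-\pi_j),f\Big)\le\sum_j\Big(\sup_{\PPP_j}f-\inf_{\PPP_j}f\Big).
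\end{equation}

Let $\ell\ge2$ be an integer and $Z=\{0,\dots,\ell-1\}^d$. For a real $d\times d$ matrix $G$ and $\tau\in[0,1)^d$, consider the points and the signed measure
\begin{equation}\label{eq2.4}
w_z=z+\{Gz+\tau\}\quad(z\in Z),\qquad
\sigma_{G,\tau}=\sum_{z\in Z}\delta_{w_z}-\mathbf 1_{[0,\ell)^d}\dd w.
\end{equation}
Here $\{\cdot\}$ is the coordinatewise fractional part. We always take $\tau$ uniformly distributed. For every fixed $G$, the point $w_z$ is then uniform in $z+[0,1)^d$, so $\Ee_\tau\sigma_{G,\tau}=0$.

Suppose further that the entries of $G$ are uniform modulo $1$, and independent of each other and of $\tau$. We then say that $G$ is \textit{uniform}. In this case $Gk$ and $G^{\top}k$ are uniform modulo $\Zz^d$ for each $k\in\Zz^d\setminus\{0\}$. Taking $k=z-z'$ shows that the points $w_z$ are pairwise independent.

Fix $0<\eta<1$. A unit vector $v\in\Rr^d$ is called \textit{resonant} for $G$ if
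\begin{equation}\label{eq2.5}
|tv-G^\top k-n|\le\ell^{-1/2}
\end{equation}
for some $t\in[\eta,\eta^{-1}]$ and $k,n\in\Zz^d$ with $0<|k|_\infty\le2\eta^{-1}$.

\begin{lemma}\label{lem2.1}
If $G$ is uniform, then for every unit vector $v$,
\[
\Ee\big[W(\sigma_{G,\tau},\langle v,\cdot\rangle)\,\mathbf 1_{\{v\text{ is not resonant for }G\}}\big]\lesssim(\eta+\ell^{-1/2})\,\ell^d,
\]
with a constant depending only on $d$.
\end{lemma}

\begin{proof}
Write $e(t)=e^{2\pi it}$ and $\sigma=\sigma_{G,\tau}$. By Plancherel's theorem on the line,
\begin{equation}\label{eq2.6}
W(\sigma,\langle v,\cdot\rangle)=\int_0^\infty|\widehat\sigma(tv)|^2\frac{\dd t}{2\pi^2t^2}.
\end{equation}
As in Kendall's treatment of a shifted lattice \cite{Ke}, we expand in a Fourier series in $\tau$. The periodic function $\tau\mapsto e(-\langle\zeta,\{\tau\}\rangle)$ has Fourier coefficients $c_k(\zeta)$ with
\[
|c_k(\zeta)|^2=\prod_{i=1}^d\frac{\sin^2\pi\zeta_i}{\pi^2(\zeta_i+k_i)^2}.
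\]
Each factor sums to $1$ over $k_i\in\Zz$. Therefore
\begin{equation}\label{eq2.7}
\sum_{k\ne0}|c_k(\zeta)|^2\lesssim\min(1,|\zeta|^2),\qquad
\sum_{|k|_\infty>2/\eta}|c_k(\zeta)|^2\lesssim\eta\min(1,|\zeta|^2),
\end{equation}
the second bound being valid for $|\zeta|\le\eta^{-1}$. By \eqref{eq2.4},
\[
\widehat\sigma(\zeta)=\sum_{k\ne0}c_k(\zeta)\,e(\langle k,\tau\rangle)\sum_{z\in Z}e(\langle z,G^\top k-\zeta\rangle)
\]
in $L_2(\mathrm d\tau)$. Parseval's identity gives
\begin{equation}\label{eq2.8}
\Ee_\tau|\widehat\sigma(\zeta)|^2=\ell^d\sum_{k\ne0}|c_k(\zeta)|^2F_\ell(G^\top k-\zeta),
\end{equation}
where $F_\ell(\beta)=\ell^{-d}|\sum_{z\in Z}e(\langle z,\beta\rangle)|^2$ is the Fej\'er kernel. Its integral over $\Rr^d/\Zz^d$ is $1$, and its integral outside the ball of radius $\ell^{-1/2}$ about $0$ is $O(\ell^{-1/2})$.

Insert \eqref{eq2.8} in \eqref{eq2.6} and average over $G$. By \eqref{eq2.7}, the range $t\notin[\eta,\eta^{-1}]$ contributes $O(\eta\ell^d)$. So do the terms with $t\in[\eta,\eta^{-1}]$ and $|k|_\infty>2/\eta$. In the remaining terms, if $v$ is not resonant, the argument of $F_\ell$ is at distance more than $\ell^{-1/2}$ from $\Zz^d$. On this event they contribute $O(\ell^{-1/2}\ell^d)$.
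\end{proof}

\section{Sawyer's function and exceptional balls}\label{sec3}

From now on $\eta^{-1}$ is a large integer, and implicit constants are independent of $\eta$. Put
\begin{equation}\label{eq3.1}
m=\eta^{-7d},\qquad J=(2m^2+1)^{d^3},\qquad\delta_j=m^{-2j},\qquad\rho=\delta_J/m.
\end{equation}
The cubes $\delta_j(z+[0,1)^d)$, $z\in\Zz^d$, are called \textit{cubes of level $j$}. Any two such cubes, of the same or different levels, are nested or disjoint.

The next lemma adapts the construction of \cite{Sa,Wi}. It provides a function which has approximately any prescribed slope at some scale.

\begin{lemma}\label{lem3.1}
There is a map $\Psi:\Rr^d\to\Rr^{d\times d}$ with $|\Psi|\lesssim1$ and the following property. For every linear map $S:\Rr^d\to\Rr^{d\times d}$ with coefficients in $[-m,m]$, there is $1\le j\le J$ such that
\[
|\Psi(u)-\Psi(u')-S(u-u')|\lesssim\delta_j/m
\]
whenever $u$ and $u'$ lie in the same cube of level $j$.
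\end{lemma}

\begin{proof}
Let $S_1,\dots,S_J$ be all the linear maps with coefficients in $m^{-1}\Zz\cap[-m,m]$, let $S_0=0$, and put
\[
\Psi(u)=\sum_{i=1}^J(S_i-S_{i-1})\big(\delta_i\{u/\delta_i\}\big).
\]
The $i$-th term is $O(m\delta_i)$, so $|\Psi|\lesssim1$. Choose $j$ with $\|S-S_j\|\lesssim1/m$. On a cube of level $j$ the sum of the first $j$ terms is affine, with linear part $S_j$. The sum of the other terms is $O(m\delta_{j+1})=O(\delta_j/m)$.
\end{proof}

Each point of $\MMM$ has local coordinates in which $\mu$ is the Lebesgue measure: if $\dd\mu=a(u)\dd u$, replace $u_1$ by a primitive of $a$ in $u_1$. Fix finitely many such parametrizations $\varphi_i$, defined near closed cubes $\KKK_i\subset\Rr^d$, so that the sets $\varphi_i(\KKK_i)$ cover $\MMM$. We usually omit the index $i$.

Regard $\zeta\in\Rr^d\setminus\{0\}$ as a covector at $\varphi(u)$, let $\zeta^\sharp$ be the corresponding tangent vector, and put
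\[
\Phi(u,\zeta,r)=\exp_{\varphi(u)}\big(-r\zeta^\sharp/\|\zeta^\sharp\|\big).
\]
Here $\|\zeta^\sharp\|$ is the Riemannian length, while $|\zeta|$ will denote the Euclidean norm. The map $\Phi$ is smooth for all $r$, also beyond the injectivity radius, and it is homogeneous of degree $0$ in $\zeta$. So for $u$ near $\KKK$, $|\zeta|\ge\eta/4$ and $r\in\III$,
\begin{equation}\label{eq3.2}
\partial_u\Phi=O(1),\qquad\nabla\Phi=O(\eta^{-1}),\qquad\nabla^2\Phi=O(\eta^{-2}),
\end{equation}
where $\nabla$ refers to all the variables. Call a triple $(u,\zeta,r)\in\KKK\times\Rr^d\times\III$ \textit{regular} if
\[
\eta/2<|\zeta|<2/\eta\qquad\text{and}\qquad\|\partial_\zeta\Phi(u,\zeta,r)\|>\eta^4.
\]

For $G_0\in[0,1)^{d\times d}$, we define the \textit{exceptional set} $\EEE(G_0)\subset\MMM\times\III$. A pair $(y,r)$ belongs to it if, for some chart, some $u\in\KKK$ and some $k,n\in\Zz^d$ with $0<|k|_\infty\le2/\eta$, the covector
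\begin{equation}\label{eq3.3}
\zeta(u)=(G_0+\Psi(u))^\top k+n
\end{equation}
makes $(u,\zeta(u),r)$ regular and satisfies $\theta(y,\Phi(u,\zeta(u),r))<\rho$. This is an open condition on $(G_0,y,r)$, and hence a measurable one.

\begin{lemma}\label{lem3.2}
For all $G_0$ and all $r\in\III$, we have $\mu\{y:(y,r)\in\EEE(G_0)\}\lesssim\eta$.
\end{lemma}

\begin{proof}
Regularity forces $|n|\lesssim\eta^{-1}$, so only $O(\eta^{-2d})$ choices of the chart, $k$ and $n$ occur. Fix one of them, and let $u_0$ be such that $(u_0,\zeta(u_0),r)$ is regular. We evaluate the derivatives of $\Phi$ at this triple, and use normal coordinates centered at its image.

Choose a unit vector $a$ such that $b=(\partial_\zeta\Phi)^\top a$ has length greater than $\eta^4$. Define linear maps
\[
Rw=-\langle a,\partial_u\Phi\,w\rangle\,\frac b{|b|^2},\qquad
S(w)=\frac{k\,(Rw)^\top}{|k|^2}.
\]
Both have norm $O(\eta^{-4})$, and $S(w)^\top k=Rw$. The map $\Gamma=\partial_u\Phi+\partial_\zeta\Phi\,R$ has norm $O(\eta^{-5})$, and its range is orthogonal to $a$.

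Apply Lemma~\ref{lem3.1} to $S$. It gives a cube $C\ni u_0$ of some level $j$, with side $\delta=\delta_j$, on which
\[
\zeta(u)=\zeta(u_0)+R(u-u_0)+O(\eta^{-1}\delta/m).
\]
In particular $\zeta(u)-\zeta(u_0)=O(\eta^{-4}\delta)$, which is smaller than $\eta/4$. By Taylor's formula and \eqref{eq3.2},
\[
\Phi(u,\zeta(u),r)=\Gamma(u-u_0)+O(\eta^{-2}\delta/m+\eta^{-10}\delta^2),\qquad u\in C.
\]
The error is $O(\eta^{-2}\delta/m)$, because $\delta\le m^{-2}$. Also $\rho\le\delta/m$. Thus the $\rho$-neighborhood of the image of $C$ lies in a box with $d-1$ sides $O(\eta^{-5}\delta)$ and one side $O(\eta^{-2}\delta/m)$. Its measure is
\[
O(\eta^{3-5d}m^{-1}\delta^d)=O(\eta^{2d+3}\delta^d).
\]

Among the cubes $C$ obtained from the various points $u_0$, keep the maximal ones. They are disjoint, lie in a bounded set, and cover all the points $u_0$. Hence the fixed chart and pair $(k,n)$ account for a set of centers $y$ of measure $O(\eta^{2d+3})$. Summing over all choices proves the lemma.
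\end{proof}

\section{Partitions of the manifold. Proof of Theorem~1.1}\label{sec4}

We may assume that $N$ is large, since $|L|\le N$. Put
\begin{equation}\label{eq4.1}
h=N^{-1/d},\qquad\ell=\big\lfloor h^{-1/(2d+4)}\big\rfloor,\qquad\eta^{-1}=\big\lfloor(\log N)^{\alpha}\big\rfloor.
\end{equation}
Then $J\lesssim\eta^{-14d^4}\le(\log N)^{14/15}$, and so $\log(1/\rho)=(2J+1)\log m=o(\log N)$. Thus, for some $c=c(d)>0$,
\begin{equation}\label{eq4.2}
\eta=N^{-o(1)},\qquad\rho=N^{-o(1)},\qquad\ell^{-1/2}+\ell^{d+2}h\lesssim N^{-c}.
\end{equation}

Divide $\Rr^d$ into half-open cubes of side $\ell h$. In the $i$-th chart, keep those cubes which lie in $\KKK_i$ and whose images do not meet $\varphi_{i'}(\KKK_{i'})$ for any $i'<i$. Their images
\[
Q=\varphi\big(u_Q+h[0,\ell)^d\big)
\]
will be called \textit{blocks}. The blocks are disjoint, and each has measure $\ell^d/N$. A point outside all blocks is within distance $O(\ell h)$ of the boundary of some $\varphi_i(\KKK_i)$. So these points form a set of measure $N_0/N$, where $N_0\lesssim N\ell h$ is an integer. We divide this set into parts of small average diameter, compare \cite{Sk1}.

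\begin{lemma}\label{lem4.1}
Up to a null set, the complement of the blocks has a partition into $N_0$ sets $\PPP_j$ of measure $1/N$ with $\sum_j\diam\PPP_j\lesssim N_0^{1-1/d}\lesssim\eta Nh$.
\end{lemma}

\begin{proof}
Composing a Peano curve with an exponential map gives a surjection $\gamma:[0,1]\to\MMM$ which is H\"older continuous with exponent $1/d$. The function $x\mapsto\min\gamma^{-1}(x)$ is Borel and injective, so its distribution has no atoms. We can therefore cut $[0,1]$ into $N_0$ intervals $I_j$ whose preimages $\PPP_j$ in the complement of the blocks have measure $1/N$. Since $\PPP_j\subset\gamma(I_j)$,
\[
\sum_j\diam\PPP_j\lesssim\sum_j|I_j|^{1/d}\le N_0^{1-1/d}\lesssim Nh\,(\ell h)^{1-1/d}.
\]
It remains to use \eqref{eq4.2}.
\end{proof}

The next lemma deals with the cut locus. Call a point $x$ \textit{good for} $y$ if $x=\gamma(s)$ for a unit speed geodesic $\gamma(t)=\exp_y(t\omega)$ such that $s\ge\eta$, the geodesic is minimizing on $[0,s+\eta]$, and the Jacobian of $\exp_y$ at $s\omega$ is at least $\eta$.

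\begin{lemma}\label{lem4.2}
For every $y$, the points which are not good for $y$ have measure $O(\eta)$. If $u\in\KKK$ and $\varphi(u)$ is good for $y$, and $s=\theta(\varphi(u),y)$, then there is a covector $\zeta$ with $|\zeta|\asymp1$ such that
\begin{equation}\label{eq4.3}
\theta(\varphi(u'),y)=s+\langle\zeta,u'-u\rangle+O(|u'-u|^2/\eta)\qquad\text{for }|u'-u|\le\eta^2.
\end{equation}
Moreover, with $v=\zeta/|\zeta|$,
\begin{equation}\label{eq4.4}
\Phi(u,tv,s)=y,\qquad\|\partial_\zeta\Phi(u,tv,s)\|\gtrsim\eta^3\qquad\text{for }0<t\le\eta^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $t(\omega)\le1$ be the distance from $y$ to its cut point in the direction $\omega$. The map $\exp_y$ sends $\{s\omega:0\le s\le t(\omega)\}$ onto $\MMM$ and has bounded Jacobian there. The vectors with $s<\eta$ or $s>t(\omega)-\eta$ have volume $O(\eta)$. The vectors at which the Jacobian is less than $\eta$ have an image of measure $O(\eta)$. This proves the first assertion.

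Let $x=\varphi(u)=\gamma(s)$ be good, and put $x_\pm=\gamma(s\pm\eta)$. By the triangle inequality,
\[
s+\eta-\theta(x',x_+)\le\theta(x',y)\le s-\eta+\theta(x',x_-).
\]
The outer expressions are smooth in $x'\in B(x,\eta/2)$, with Hessians $O(1/\eta)$. At $x$ both have value $s$ and gradient $\gamma'(s)$. This proves \eqref{eq4.3}, with $\zeta^\sharp=\gamma'(s)$.

We have $\Phi(u,tv,s)=\exp_x(-s\gamma'(s))=y$. The differential of $\exp_x$ at $-s\gamma'(s)$ is the adjoint of the differential of $\exp_y$ at $s\omega$, because the Wronskian of two Jacobi fields is constant. It therefore has bounded norm and Jacobian at least $\eta$, so all its singular values are $\gtrsim\eta$. Since $d\ge2$, the differential of $\zeta\mapsto-s\zeta^\sharp/\|\zeta^\sharp\|$ at $tv$ has norm $\gtrsim s/t\ge\eta^2$. The chain rule gives \eqref{eq4.4}.
\end{proof}

We now define a random $N$-point subset. Choose the following objects independently, each with the uniform distribution: one matrix $G_0\in[0,1)^{d\times d}$, a vector $\tau_Q\in[0,1)^d$ for every block $Q$, and one point in every $\PPP_j$. In the block $Q$ place the $\ell^d$ points
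\begin{equation}\label{eq4.5}
\varphi\big(u_Q+h(z+\{G_Qz+\tau_Q\})\big),\quad z\in Z,\qquad\text{where }G_Q=G_0+\Psi(u_Q).
\end{equation}
Together with the points in the sets $\PPP_j$, this gives exactly $N$ distinct points. Each matrix $G_Q$ is uniform in the sense of Section~\ref{sec2}.

\begin{lemma}\label{lem4.3}
For every $y\in\MMM$,
\begin{equation}\label{eq4.6}
\Ee\int_\III L(y,r)^2\dd r\lesssim Nh,\qquad
\Ee\int_\III L(y,r)^2\,\mathbf 1_{(y,r)\notin\EEE(G_0)}\dd r\lesssim\eta Nh.
\end{equation}
\end{lemma}

\begin{proof}
Let $L_Q(r)$ and $L_j(r)$ be the discrepancies of our subset in $B(y,r)\cap Q$ and in $B(y,r)\cap\PPP_j$. Conditionally on $G_0$, these variables are independent and have mean zero. Hence
\begin{equation}\label{eq4.7}
\Ee[L(y,r)^2\mid G_0]=\sum_Q\Ee[L_Q(r)^2\mid G_0]+\sum_j\Ee\,L_j(r)^2.
\end{equation}
The indicator in \eqref{eq4.6} depends on no random variable other than $G_0$. So both expectations in \eqref{eq4.6} split into sums over the blocks and the sets $\PPP_j$.

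By \eqref{eq2.3} and Lemma~\ref{lem4.1}, the sets $\PPP_j$ contribute $O(\eta Nh)$. The points in a block are pairwise independent, so \eqref{eq2.3} also gives
\begin{equation}\label{eq4.8}
\Ee\int L_Q(r)^2\dd r\lesssim\ell^dh.
\end{equation}
There are at most $N/\ell^d$ blocks, and the first bound in \eqref{eq4.6} follows.

By Lemma~\ref{lem4.2}, only $O(\eta N/\ell^d)$ blocks contain no point which is good for $y$. By \eqref{eq4.8} they contribute $O(\eta Nh)$. It remains to prove that
\begin{equation}\label{eq4.9}
\Ee\int_\III L_Q(r)^2\,\mathbf 1_{(y,r)\notin\EEE(G_0)}\dd r\lesssim\eta\,\ell^dh
\end{equation}
for a block containing a good point $\varphi(u)$. Take $s$, $\zeta$ and $v$ from Lemma~\ref{lem4.2}. They are not random.

Suppose that $v$ is resonant for $G_Q$, with $t,k,n$ as in \eqref{eq2.5}. If $L_Q(r)\ne0$, then $Q$ meets both $B(y,r)$ and its complement, and so $|r-s|\lesssim\ell h$. The triples
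\[
(u,tv,s)\qquad\text{and}\qquad(u_Q,G_Q^\top k+n,r)
\]
then differ by $O(\ell h+\ell^{-1/2})=O(N^{-c})$. By \eqref{eq3.2}, \eqref{eq4.2} and \eqref{eq4.4}, the second triple is regular, and its image under $\Phi$ is within distance $O(\eta^{-1}N^{-c})<\rho$ of $y$. Its covector has the form \eqref{eq3.3}, so $(y,r)\in\EEE(G_0)$. Thus the integral in \eqref{eq4.9} vanishes whenever $v$ is resonant.

To treat the non-resonant case, note that by \eqref{eq4.3}, for $w\in[0,\ell)^d$,
\[
\theta(\varphi(u_Q+hw),y)=\mathrm{const}+h|\zeta|\langle v,w\rangle+O(\ell^2h^2/\eta).
\]
Since $\|\sigma_{G_Q,\tau_Q}\|\le2\ell^d$, the relations \eqref{eq2.2} give
\[
\int L_Q(r)^2\dd r\lesssim h\,W(\sigma_{G_Q,\tau_Q},\langle v,\cdot\rangle)+\ell^{2d+2}h^2/\eta.
\]
By Lemma~\ref{lem2.1}, the left side of \eqref{eq4.9} is therefore
\[
\lesssim\ell^dh\,\big(\eta+\ell^{-1/2}+\ell^{d+2}h/\eta\big).
\]
This is $O(\eta\ell^dh)$ by \eqref{eq4.2}.
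\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1.1}]
Integrate \eqref{eq4.6} over $y$. By Markov's inequality there is an outcome for which, with $\EEE=\EEE(G_0)$ and norms taken with respect to $\dd\mu\dd r$, both
\[
\|L\|_2^2\lesssim Nh\qquad\text{and}\qquad\|L\,\mathbf 1_{\EEE^c}\|_2^2\lesssim\eta Nh.
\]
By Lemma~\ref{lem3.2}, the set $\EEE$ has measure $O(\eta)$. For $1\le p\le2$, H\"older's inequality gives
\[
\|L\|_p\le\|L\,\mathbf 1_\EEE\|_p+\|L\,\mathbf 1_{\EEE^c}\|_2\lesssim\big(\eta^{\frac1p-\frac12}+\eta^{\frac12}\big)(Nh)^{1/2}\lesssim\eta^{\frac1p-\frac12}N^{\frac12-\frac1{2d}}.
\]
Since $\xi$ has a bounded density and $\eta\asymp(\log N)^{-\alpha}$, this is \eqref{eq1.4}.
\end{proof}

\section{Test functions. Proof of Theorems~1.2 and~1.3}\label{sec5}

Choose an interval $[r_1,r_2]\subset(0,r_\MMM)$ on which the density of $\xi$ is bounded below, and a non-zero real function $\chi\in C_0^\infty(r_1,r_2)$. Consider the operator
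\[
T\psi(y,r)=\chi(r)\int_{B(y,r)}\psi\dd\mu.
\]
Norms on $\MMM\times\III$ refer to $\dd\mu\dd r$, and $W^{t,q}$ denotes the Sobolev space of order $t$. In this section $h=N^{-1/d}$ and $s=(d+1)/2$.

The following lemma is an instance of a general principle for Radon transforms, see \cite{GS}. We give a direct proof.

\begin{lemma}\label{lem5.1}
The operator $P=T^*T$ is an elliptic pseudodifferential operator on $\MMM$ of order $-(d+1)$.
\end{lemma}

\begin{proof}
The function $F(x,y)=\int_{\theta(x,y)}^\infty\chi(r)^2\dd r$ is smooth on $\MMM\times\MMM$. The kernel of $P$ is $\int\min\{F(x,y),F(x',y)\}\dd\mu(y)$. It differs by a smooth function from $-\frac12K$, where
\begin{align*}
K(x,x')&=\int|F(x,y)-F(x',y)|\dd\mu(y)\\
&=\int\sgn\big(\theta(x',y)-\theta(x,y)\big)\big(F(x,y)-F(x',y)\big)\dd\mu(y).
\end{align*}
We use the following consequence of the implicit function theorem. Let $f_1$ and $f_2$ be smooth in $y$ and in some parameters, let $f_2$ have compact support in $y$, and let $d_yf_1\ne0$ wherever $f_1=0$. Then $\int\sgn(f_1)f_2\dd\mu(y)$ is smooth in the parameters.

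First let $x\ne x'$. The integrand is smooth except near points where $\theta(x,y)=\theta(x',y)\in\supp\chi$. There both distances are smooth. Their gradients in $y$ differ, since otherwise $x$ and $x'$ would be the endpoint of the same geodesic from $y$. So $K$ is smooth off the diagonal.

Near the diagonal we use coordinates in which $\mu$ is the Lebesgue measure, and write $x'=x+t\omega$ with $t\ge0$ and $|\omega|=1$. The quotients
\[
f_1=\frac{\theta(x+t\omega,y)-\theta(x,y)}t,\qquad f_2=\frac{F(x,y)-F(x+t\omega,y)}t
\]
are smooth up to $t=0$ in the annulus $r_1<\theta(x,y)<r_2$. This annulus contains the support of $f_2$ when $t$ is small. At $t=0$ we have $f_1=\langle\zeta,\omega\rangle$ and $f_2=\chi(\theta(x,y))^2f_1$, where $\zeta=d_x\theta(x,y)$. The map $y\mapsto(\theta(x,y),\zeta/|\zeta|)$ is a diffeomorphism of the annulus onto $(r_1,r_2)\times S^{d-1}$, so $d_yf_1\ne0$ where $f_1=0$. Consequently
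\[
K(x,x+t\omega)=t\,A(x,t,\omega),\qquad A(x,0,\omega)=\int_{S^{d-1}}|\langle v,\omega\rangle|\,a(x,v)\dd v,
\]
with $A$ smooth up to $t=0$. Here $a(x,\cdot)$ is the density of the image of the measure $\chi(\theta(x,y))^2|\zeta|\dd\mu(y)$ under $y\mapsto\zeta/|\zeta|$. It is smooth and strictly positive.

It follows that $|\partial_x^\beta\partial_z^\gamma K(x,x+z)|\lesssim|z|^{1-|\gamma|}$. After subtracting $|z|A(x,0,z/|z|)$, the bound becomes $|z|^{2-|\gamma|}$. Cut off near $z=0$, decompose dyadically in $z$ and take the Fourier transform in $z$. The two bounds give symbols of orders $-d-1$ and $-d-2$ respectively.

The principal symbol of $P$ is therefore the Fourier transform of $-\frac12|z|A(x,0,z/|z|)$. Away from the origin, the Fourier transform of $-\frac12|t|$ on the line is $(2\pi\tau)^{-2}$. In polar coordinates we find that the principal symbol is
\[
\frac{a(x,\zeta/|\zeta|)+a(x,-\zeta/|\zeta|)}{4\pi^2|\zeta|^{d+1}},
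\]
which is positive.
\end{proof}

We apply the inverse of $P$ to a sum of bumps at the given points. Such bumps are the standard test functions in lower bounds for quadrature errors, see \cite{BCCGST}.

\begin{lemma}\label{lem5.2}
Let $1<p\le2$ and $\frac1p+\frac1q=1$. For every $N$-point subset $\DDD_N$ there is $\psi\in C^\infty(\MMM)$ such that
\begin{equation}\label{eq5.1}
N\lesssim\LLL_p[\xi,\DDD_N]\,\|T\psi\|_q,\qquad
\|\psi\|_{W^{-s+t,q}}\lesssim h^{-s-t}\quad(-1\le t\le1).
\end{equation}
\end{lemma}

\begin{proof}
We use standard elliptic theory, see \cite{Ta}. Since $P$ is symmetric and elliptic, its null space is a finite-dimensional space of smooth functions. Let $\Pi$ be the orthogonal projection onto it. There is a pseudodifferential operator $R$ of order $2s$ with $PR=I-\Pi$, and $R$ maps $W^{t+2s,q}$ boundedly into $W^{t,q}$ for every $t$.

Let $\kappa>0$ be small, and take a maximal $\kappa h$-separated subset of $\DDD_N$. About each of its points place a rescaled non-negative smooth bump, equal to $1$ on the ball of radius $\kappa h$ and supported in the ball of radius $2\kappa h$. Let $g$ be the sum of these bumps. Then $g\ge1$ on $\DDD_N$ and $\|\Pi g\|_\infty\lesssim\|g\|_1\lesssim\kappa^d$. With $\nu=\sum_{x\in\DDD_N}\delta_x-N\mu$, we can thus fix $\kappa$, independently of $\DDD_N$ and $N$, so that
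\[
\int(g-\Pi g)\dd\nu\ge N/2.
\]
The bumps have bounded overlap, so $\|g\|_{C^j}\lesssim h^{-j}$ for each $j$. By interpolation, $\|g\|_{W^{t,q}}\lesssim h^{-t}$ for $t\ge0$.

Put $\psi=Rg$. The Sobolev bounds in \eqref{eq5.1} follow, since $s>1$. By Fubini's theorem,
\[
\frac N2\le\int P\psi\dd\nu=\iint T\psi(y,r)\,\chi(r)L(y,r)\dd\mu(y)\dd r.
\]
H\"older's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1.2}]
Take $p=q=2$ in Lemma~\ref{lem5.2}. Since $P$ has order $-2s$,
\[
\|T\psi\|_2^2=\langle P\psi,\psi\rangle\lesssim\|\psi\|_{W^{-s,2}}^2\lesssim h^{-2s}.
\]
Hence $\LLL_2[\xi,\DDD_N]\gtrsim Nh^s=N^{\frac12-\frac1{2d}}$.
\end{proof}

For Theorem~\ref{thm1.3} we quote two local smoothing estimates. The first is the $L_4$ case of the main theorem of \cite{GLMX}.

\begin{lemma}\label{lem5.3}
Let $\mathcal Ff(y,r)=\int_{\Rr^2}e^{i\phi(y,r,\zeta)}a(y,r,\zeta)\widehat f(\zeta)\dd\zeta$ be a Fourier integral operator satisfying the cinematic curvature condition, with a symbol of order $t$ compactly supported in $(y,r)$. Then $\|\mathcal Ff\|_{L_4(\Rr^3)}\lesssim\|f\|_{W^{t+\varepsilon,4}(\Rr^2)}$ for every $\varepsilon>0$.
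\end{lemma}

The second is \cite[Theorem~1.2]{OA}. An exposition of its proof is given in \cite{Wa}.

\begin{lemma}\label{lem5.4}
Let $d\ge2$, $q=2d/(d-1)$ and $\beta\in C_0^\infty(\Rr^d\setminus\{0\})$. Then for $\Lambda\ge1$,
\[
\big\|e^{it\sqrt{-\Delta}}\beta(D/\Lambda)f\big\|_{L_q(\Rr^d\times[1,2])}\lesssim\big(\log(2+\Lambda)\big)^{2/q}\|f\|_{L_q(\Rr^d)}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm1.3}]
(i) The kernel $\chi(r)\mathbf 1_{\theta(x,y)<r}$ of $T$ is conormal to the smooth hypersurface $r=\theta(x,y)$. It has one phase variable and an amplitude of order $-1$. The associated canonical relation is the union of those of the wave groups $e^{\pm ir\sqrt{-\Delta}}$ on $\MMM$, which satisfy the cinematic curvature condition, see \cite{So,GLMX}. So in local coordinates, up to a smoothing operator, $T$ is a finite sum of operators as in Lemma~\ref{lem5.3} with $t=-s=-3/2$. For the function $\psi$ of Lemma~\ref{lem5.2} we get $\|T\psi\|_4\lesssim h^{-3/2-\varepsilon}$. Hence $\LLL_{4/3}[\xi,\DDD_N]\gtrsim N^{1/4-\varepsilon/2}$.

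(ii) Now $2\le q\le2d/(d-1)$. Put $\gamma=2(d-1)(\frac1p-\frac12)$. By Lemma~\ref{lem5.2} it suffices to show that $\|T\psi\|_q\lesssim h^{-s}(\log N)^\gamma$.

By compactness, we may restrict $y$ to a small neighborhood of a point $y_0$. All the balls involved then lie in one ball about $y_0$ of radius less than $r_\MMM$. Use stereographic, Cartesian or Poincar\'e coordinates on it, according to the sign of the curvature. In these coordinates $B(y,r)$ is a Euclidean ball, with some center $z$ and radius $t$. The change of variables $(y,r)\mapsto(z,t)$ is a diffeomorphism, and $t$ stays in a compact interval $I\subset(0,\infty)$. So we must bound the norm in $L_q(\Rr^d\times I)$ of
\[
T_0f(z,t)=\int_{|x-z|<t}f(x)\dd x,
\]
where $f$ is the product of $\psi$ and a fixed smooth function of compact support.

Interpolation with the trivial $L_2$ estimate shows that Lemma~\ref{lem5.4} holds for our $q$ with the exponent $2/q$ replaced by $\gamma$. By dilation and complex conjugation, $[1,2]$ may be replaced by $\pm I$. For $|\zeta|\gtrsim1$, the multiplier of $T_0$ is $\sum_\pm e^{\pm2\pi it|\zeta|}a_\pm(t,\zeta)$, where the $a_\pm$ are symbols of order $-s$, uniformly in $t\in I$.

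Let $f=\sum_\Lambda f_\Lambda$, $\Lambda=1,2,4,\dots$, be the inhomogeneous Littlewood--Paley decomposition. We obtain
\[
\|T_0f_\Lambda\|_q\lesssim\big(\log(2+\Lambda)\big)^\gamma\Lambda^{-s}\|f_\Lambda\|_q
\lesssim\big(\log(2+\Lambda)\big)^\gamma h^{-s}\min\{\Lambda h,(\Lambda h)^{-1}\}.
\]
The first inequality is trivial for $\Lambda=1$, and the second follows from \eqref{eq5.1} with $t=\pm1$. Summing over $\Lambda$ gives the required bound.
\end{proof}

\section{Appendix: Proof of Proposition~1.1}\label{sec6}

The upper bound is \eqref{eq1.3}. For the lower bound we build a small family of sign patterns into the boundaries of the balls.

\begin{lemma}\label{lem6.1}
Let $j$ be a large integer and $n=2^{j(d-1)}$. There is a set $E_j\subset\{\pm1\}^n$ with $E_j=-E_j$ and $\#E_j\lesssim2^{j(d-1/2)}$ such that, for all $a\in\Rr^n$,
\[
\max_{e\in E_j}\langle e,a\rangle\gtrsim(jn)^{1/2}\min_i|a_i|.
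\]
\end{lemma}

\begin{proof}
Let $k$ be the power of two in $(j/4,j/2]$, and put $n'=n/k$. Take independent uniform vectors $e^1,\dots,e^M\in\{\pm1\}^{n'}$. For a unit vector $b$, the Paley--Zygmund inequality shows that $|\langle e^l,b\rangle|\ge1/2$ with probability at least $3/16$. By Hoeffding's inequality this holds for at least $M/8$ indices $l$, except with probability at most $\exp(-M/128)$.

The unit sphere has a $(4\sqrt{n'})^{-1}$-net with at most $(12\sqrt{n'})^{n'}$ points. By the union bound we can choose $M\lesssim n'j\lesssim n$ vectors such that every unit vector $b$ satisfies $|\langle e^l,b\rangle|\ge1/4$ for at least $M/8$ indices $l$.

Let $E_j$ consist of all concatenations $(\pm e^l,\dots,\pm e^l)$ of $k$ copies of one vector $e^l$, with arbitrary signs. Then $\#E_j\le M2^k\lesssim n2^{j/2}$. Split $a$ into $k$ parts $a^1,\dots,a^k\in\Rr^{n'}$. The average over $l$ of $\sum_i|\langle e^l,a^i\rangle|$ is at least $\frac1{32}k\sqrt{n'}\min_i|a_i|$, and $k\sqrt{n'}=(kn)^{1/2}$.
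\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop1.1}]
Let $\MMM=[0,1]^{d-1}\times[0,4]$, with the normalized Lebesgue measure. Write $x=(x',x_d)$, and let $|\cdot|$ now be the maximum norm.

For each large $j$, divide $[0,1]^{d-1}$ into $n=2^{j(d-1)}$ equal cubes. Let $\psi_{j,i}(x')$ be the distance from $x'$ to the complement in $\Rr^{d-1}$ of the $i$-th cube. For $e\in E_j$ put $\psi_{j,e}=\sum_{i:\,e_i=1}\psi_{j,i}$. This function is $1$-Lipschitz and at most $2^{-j}$.

The slab $\frac1{j+1}<y_d<\frac1j$ contains $\gtrsim j^{-2}2^{jd}$ disjoint cubes of side $2^{1-j}$. This exceeds $\#E_j$, so we can assign distinct cubes, with centers $y_{j,e}$, to the elements $e\in E_j$. Put
\[
H_0(x,y)=\sup_{j,e}\min\big\{\psi_{j,e}(x'),\ (2^{-j}-|y-y_{j,e}|)_+,\ (x_d-2)_+\big\},
\]
and let $H(x,y)=H_0(x,y)+H_0(y,x)$. The function $H$ is non-negative and $2$-Lipschitz in each variable, and it vanishes for $|x-y|\le1$. Define
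\[
D(x,y)=|x-y|-\tfrac18H(x,y),\qquad\theta=c\log(1+D),
\]
where $c$ makes the diameter equal to $1$. Note that $\frac34|x-y|\le D(x,y)\le|x-y|$.

To check the triangle inequality, assume by symmetry that $|y-z|\le|x-y|$. Then
\[
D(x,z)\le D(x,y)+D(y,z)+\tfrac18\big(H(x,y)-H(x,z)+H(y,z)\big).
\]
The last term is at most $\frac12|y-z|$, and it is non-positive if $|x-y|\le1$. In all cases it is at most $\frac12|x-y||y-z|\le D(x,y)D(y,z)$. Hence $1+D(x,z)\le(1+D(x,y))(1+D(y,z))$, and $\theta$ is a metric.

This metric is bi-Lipschitz equivalent to $|x-y|$, which gives Condition~A. Along each segment issuing from $y$, the function $D(\cdot,y)$ grows at rate at least $3/4$. So the shell $r_1\le\theta(\cdot,y)<r_2$ meets each such segment in a set of length $O(r_2-r_1)$, which gives Condition~B.

For $y=y_{j,e}$, the definitions show that the ball $\{x:D(x,y)<3-y_d\}$ is
\[
B_{j,e}=\{x\in\MMM:x_d<3+\tfrac18\psi_{j,e}(x')\}.
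\]
Given a large $N$ and a subset $\DDD_N$, choose $j$ with $2^{(j-1)d}<N\le2^{jd}$. Let $a_i$ be the discrepancy of $\DDD_N$ in the pyramid $\{3\le x_d<3+\frac18\psi_{j,i}(x')\}$. The measure of this pyramid, multiplied by $N$, lies between a positive constant and $1/2$. Since the number of points in it is an integer, $|a_i|\gtrsim1$.

The discrepancies of the balls $B_{j,e}$ and $B_{j,-e}$ differ by $\langle e,a\rangle$. Lemma~\ref{lem6.1} now gives
\[
\LLL_\infty[\DDD_N]\gtrsim(jn)^{1/2}\asymp N^{\frac12-\frac1{2d}}(\log N)^{1/2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al1} R. Alexander, \emph{On the sum of distances between $n$ points on a sphere}, Acta Math. Acad. Sci. Hungar. \textbf{23} (1972).

\bibitem{Al2} R. Alexander, \emph{Geometric methods in the study of irregularities of distribution}, Combinatorica \textbf{10} (1990).

\bibitem{Be} J. Beck, \emph{Sums of distances between points on a sphere: an application of the theory of irregularities of distribution to discrete geometry}, Mathematika \textbf{31} (1984).

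\bibitem{BC} J. Beck, W. W. L. Chen, \emph{Irregularities of Distribution}, Cambridge Univ. Press, 1987.

\bibitem{BC2} J. Beck, W. W. L. Chen, \emph{Irregularities of point distribution relative to half-planes I}, Mathematika \textbf{40} (1993).

\bibitem{BEGLM} C. Beltr\'an, U. Etayo, G. Gigante, P. R. L\'opez-G\'omez, R. W. Matzke, \emph{Discrepancy of determinantal point processes on compact, connected two-point homogeneous spaces}, arXiv:2605.22295.

\bibitem{BCCGT} L. Brandolini, W. W. L. Chen, L. Colzani, G. Gigante, G. Travaglini, \emph{Discrepancy and numerical integration on metric measure spaces}, J. Geom. Anal. \textbf{29} (2019).

\bibitem{BCCGST} L. Brandolini, C. Choirat, L. Colzani, G. Gigante, R. Seri, G. Travaglini, \emph{Quadrature rules and distribution of points on manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{13} (2014).

\bibitem{Fe} C. Fefferman, \emph{The multiplier problem for the ball}, Ann. of Math. \textbf{94} (1971).

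\bibitem{GLMX} C. Gao, B. Liu, C. Miao, Y. Xi, \emph{Square function estimates and local smoothing for Fourier integral operators}, Proc. London Math. Soc. \textbf{126} (2023); arXiv:2010.14390.

\bibitem{GS} V. Guillemin, S. Sternberg, \emph{Geometric Asymptotics}, Amer. Math. Soc., 1977.

\bibitem{GWZ} L. Guth, H. Wang, R. Zhang, \emph{A sharp square function estimate for the cone in $\Rr^3$}, Ann. of Math. \textbf{192} (2020).

\bibitem{Ha} G. Hal\'asz, \emph{On Roth's method in the theory of irregularities of point distributions}, in: Recent Progress in Analytic Number Theory, vol.~2, Academic Press, 1981.

\bibitem{Hi} A. Hinrichs, \emph{A sharp distributional lower bound for planar discrepancy}, arXiv:2610.33085.

\bibitem{Ke} D. G. Kendall, \emph{On the number of lattice points inside a random oval}, Quart. J. Math. \textbf{19} (1948).

\bibitem{Mo} H. L. Montgomery, \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, Amer. Math. Soc., 1994.

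\bibitem{OA} OpenAI, \emph{Local smoothing for the Euclidean wave equation}, preprint, 25 October 2026, github.com/openai/math.

\bibitem{Sa} E. Sawyer, \emph{Families of plane curves having translates in a set of measure zero}, Mathematika \textbf{34} (1987).

\bibitem{Sk1} M. M. Skriganov, \emph{Point distributions in compact metric spaces}, Mathematika \textbf{63} (2017).

\bibitem{Sk2} M. M. Skriganov, \emph{Point distributions in two-point homogeneous spaces}, Mathematika \textbf{65} (2019).

\bibitem{Sk3} M. M. Skriganov, \emph{Bounds for $L_p$-discrepancies of point distributions in compact metric measure spaces}, arXiv:1802.01577.

\bibitem{So} C. D. Sogge, \emph{Fourier Integrals in Classical Analysis}, 2nd ed., Cambridge Univ. Press, 2017.

\bibitem{St} K. B. Stolarsky, \emph{Sums of distances between points on a sphere II}, Proc. Amer. Math. Soc. \textbf{41} (1973).

\bibitem{Ta} M. E. Taylor, \emph{Pseudodifferential Operators}, Princeton Univ. Press, 1981.

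\bibitem{Wa} X. Wang, \emph{OpenAI's proof of the local smoothing conjecture: a harmonic analytic perspective}, arXiv:2611.30274.

\bibitem{Wi} L. Wisewell, \emph{Families of surfaces lying in a null set}, Mathematika \textbf{51} (2004).

\end{thebibliography}

\end{document}
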